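# Ordinal patterns of random walks: identification and a complete limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that only the relative order of the values of a random walk is observed. We prove that the probabilities of these ordinal patterns determine the step law up to scale whenever steps of both signs occur. No moment, density or recurrence condition is needed, and the step law can be estimated consistently from the ranks of one path. We then determine exactly when the pattern probabilities converge as the lag grows. Apart from the two monotone limits, either the walk is attracted to a strictly stable law, or its tails are slowly varying and balanced. In the second case, the limit is the recursive separable permutation. In particular, a walk with steps of both signs is order self-similar if and only if it is strictly stable, which answers a problem of Bandt for random walks.

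**Keywords:** ordinal patterns, random walk, identifiability, domain of attraction, single big jump, order self-similarity

## 1 Introduction

Ordinal analysis describes a time series by the frequencies of the permutations formed by its values (Bandt and Pompe, 2002). These frequencies are unaffected by an unknown increasing distortion of the data, and they exist however heavy the tails are. The random walk is a standard reference model for them, especially in finance (DeFord and Moore, 2017; Bandt, 2020).

Two questions underlie this use. Do the pattern probabilities determine the law of the steps? What can happen to them when the walk is sampled at a large lag? A related problem was posed by Bandt (2020, Section 6). He calls a process *order self-similar* if its pattern probabilities do not depend on the lag, and asks whether such a process must be self-similar.

We answer the first two questions for arbitrary step laws, and Bandt's problem within the class of random walks.

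The rest of this section reviews earlier work, explains the main idea and lists the classical results that we use. Section 2 states the main theorems, Section 3 draws consequences, and Section 4 treats estimation. Auxiliary propositions are proved in Appendix A and the theorems in Appendix B.

### 1.1 Existing work on ordinal patterns of random walks

For an ergodic stationary process, the patterns together with the marginal law determine the process (Bandt and Shiha, 2007). Bandt (2023) lists open problems on what the patterns determine when only the increments are stationary.

For random walks, most work goes from the step law to the patterns. Elizalde and Martinez (2014) characterize the patterns that are equally likely for every step law. DeFord and Moore (2017) and Denoncourt (2019) compute pattern probabilities for particular laws. Mateos Roig, Zunino and Olivares (2026) show that some short patterns depend on the shape of the step law, and use them to infer that shape from data. We know of no published theorem showing that a general step law is identifiable in this way. The uniqueness theorem of Kwaśnicki (2020) concerns different data, namely the laws of the positive parts of the partial sums.

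At large lags, convergence of normalized sums to a non-degenerate stable law implies convergence of the patterns. Steps of widely separated sizes instead produce the recursive separable permutations of Féray and Rivera-Lopez (2023); see also Borga, Féray and Winkler (2026). We prove the converse statements and exclude all other non-monotone limits. For self-normalized sums, the analogous converse theorems are due to Giné, Götze and Mason (1997) and Chistyakov and Götze (2004).

### 1.2 Motivating example and the main idea

Let a step equal $-1$ with probability $1/2$, and otherwise be Pareto with index $1/2$. This walk visits every bounded region only finitely often, so a typical path offers few points against which a step can be measured.

We therefore use rare patterns. Forbidding the largest jumps and prescribing the signs of the steps confines the walk, at an arbitrarily small exponential cost. A second walk with the same pattern law must produce the same confined patterns equally often, and it can only do so with typical steps. This lets us transfer linear inequalities between the quantiles of the two step laws.

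For large lags, the basic observation is that three steps $+a,-b,+a'$ form the pattern $2413$ exactly when
$$\max(a,a')<b<a+a'.$$
Patterns thus detect the difference between a sum and its largest term. We show that, if the patterns converge to a non-monotone limit, the validity of the single big jump principle at one quantile forces its validity at all quantiles.

### 1.3 Preliminaries and notation

Let $X,X_1,X_2,\dots$ be iid with law $\mu$, and put $S_0=0$ and $S_k=X_1+\dots+X_k$. The law of $S_k$ is $\mu^{*k}$. We write
$$\bar F(x)=\mathbb P(|X|>x),\qquad h(s)=\mathbb E\min(X^2/s^2,1).$$
The tail $\bar F$ is *slowly varying* if it is positive and $\bar F(2x)/\bar F(x)\to1$. A law $\lambda$ is *strictly stable* if every $\lambda^{*k}$ is a positive rescaling of $\lambda$. Weak convergence is denoted by $\Rightarrow$.

Besides textbook facts, we use three results.

**(F1) Concentration** (Esseen, 1968). There is an absolute constant $C$ such that
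$$\sup_x\mathbb P(x\le S_k\le x+s)\le C\big(k\,\mathbb E\min((X_1-X_2)^2/s^2,1)\big)^{-1/2}.$$

**(F2) Sum and maximum** (Darling, 1952; Bingham, Goldie and Teugels, 1987, Section 8.15). If $\bar F$ is slowly varying, then $\max_{j\le k}|X_j|\big/\sum_{j\le k}|X_j|\to1$ in probability.

**(F3) Uniqueness for canonical systems** (de Branges, 1968; Remling, 2018, Chapter 5). Let $H$ be a measurable function on $[0,L]$ whose values are real non-negative definite $2\times2$ matrices of trace one. Let $M$ solve
$$\partial_xM(x,z)=z\begin{pmatrix}0&-1\\1&0\end{pmatrix}H(x)M(x,z),\qquad M(0,z)=I.$$
Then the entire function $z\mapsto M(L,z)$ determines $H$ almost everywhere. We need only diagonal $H$, which is the setting of Krein's inverse problem for strings.

## 2 The pattern law of a random walk

### 2.1 Models

**Definition 1 (Pattern law).** The *pattern* of $(x_0,\dots,x_n)$ is the total order on $\{0,\dots,n\}$ in which $i\prec j$ if $x_i<x_j$, or if $x_i=x_j$ and $i<j$. Let $P_n^\mu$ be the law of the pattern of $(S_0,\dots,S_n)$, and put $P^\mu=(P_n^\mu)_{n\ge1}$. Convergence of pattern laws means convergence for every $n$.

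The pattern law at lag $k$ is $P^{\mu^{*k}}$. We call $\mu$ *two-sided* if it charges both $(0,\infty)$ and $(-\infty,0)$.

**Definition 2 (Recursive separable law).** Let $p\in[0,1]$. Give each index $t\ge1$ a uniform priority in $(0,1)$ and a sign that is $+$ with probability $p$, all independently. For $i<j$, put $i\prec j$ if the index of highest priority in $\{i+1,\dots,j\}$ has sign $+$, and $j\prec i$ otherwise. The resulting pattern law is denoted by $\mathrm{Sep}^p$.

These are the permutations of Féray and Rivera-Lopez (2023). For $p=1$ and $p=0$ the patterns are monotone.

### 2.2 Identification of the step law

**Theorem 1.** *Let $\mu$ be two-sided and let $\nu$ be any law on $\mathbb R$. Then $P^\nu=P^\mu$ if and only if $\nu$ is the law of $cX$ for some $c>0$.*

The proof is in Appendix B. It gives the following stronger statement, in which no tightness is assumed.

**Theorem 2.** *Let $\mu$ be two-sided, and let $Y_k$ have law $\nu_k$. If $P^{\nu_k}\to P^\mu$, then $Y_k/c_k\Rightarrow X$ for some constants $c_k>0$.*

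The main step is Proposition 3 in Appendix A, which carries out the comparison of quantiles described in Section 1.2.

### 2.3 Large lags

**Theorem 3.** *Let $\mu$ be any law on $\mathbb R$. The pattern laws $P^{\mu^{*k}}$ converge as $k\to\infty$ if and only if one of the following holds.*

1. *$\mathbb P(S_k\ge0)\to p\in\{0,1\}$. The limit is the monotone law $\mathrm{Sep}^p$.*
2. *$S_k/c_k\Rightarrow\lambda$ for some $c_k>0$ and some two-sided strictly stable law $\lambda$. The limit is $P^\lambda$.*
3. *$\bar F$ is slowly varying and $\mathbb P(X>x)/\bar F(x)\to p\in(0,1)$. The limit is $\mathrm{Sep}^p$.*

The proof is in Appendix B. Sufficiency is routine. Necessity combines Theorem 2 with Propositions 4 and 5.

**Example 1.** Let $X$ be symmetric.

- If $\bar F(x)\sim x^{-\alpha}$ with $0<\alpha<2$, the limit is the pattern law of the symmetric $\alpha$-stable walk.
- If $\bar F(x)\sim1/\log x$, the limit is $\mathrm{Sep}^{1/2}$.
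- If $\mathbb P(|X|=2^j)=2^{-j}$ for $j\ge1$, none of the three cases applies. Some pattern probability therefore fails to converge, although $\mathbb P(S_k\ge0)\to1/2$.

## 3 Properties and consequences

### 3.1 Order self-similarity

Read literally, Bandt's problem has immediate counterexamples, such as the exponential of Brownian motion or a walk with exponential steps. Among random walks, monotonicity is the only source of counterexamples.

**Corollary 1.** *A random walk with a two-sided step law is order self-similar if and only if the step law is strictly stable.*

### 3.2 Brownian patterns

Observed pattern frequencies are often compared with those of Brownian motion (Bandt, 2020). The next result says which walks agree with this model.

**Corollary 2.** *Let $\mu\ne\delta_0$. The walk has the pattern law of Brownian motion if and only if $\mu$ is centered normal. Its pattern laws converge to that of Brownian motion as the lag grows if and only if $\mathbb E[X^2;|X|\le x]$ is slowly varying and $\mathbb EX=0$.*

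### 3.3 The assumptions of Theorem 1

Two-sidedness cannot be dropped, because all laws on $(0,\infty)$ have the same patterns. Nor can the length of the patterns be bounded.

**Example 2.** Let the steps be $1+\varepsilon$ and $-1$, each with probability $1/2$. The law $P_n^\mu$ is the same for all $\varepsilon\in(0,1/n)$, but no two of these step laws are rescalings of each other.

## 4 Estimation

Suppose that we observe $g(S_0),\dots,g(S_N)$, where $g$ is unknown and strictly increasing. For $n\le N$, let $\hat P_{N,n}$ be the empirical law of the patterns of $n+1$ consecutive observations. For $n>N$, take the uniform law. Put
$$d(P,P')=\sum_{n\ge1}2^{-n}\|P_n-P'_n\|_1 .$$
This metric is separable, so we can fix laws $\nu_1,\nu_2,\dots$ whose pattern laws are dense among those of all random walks.

**Definition 3.** The estimator $\hat\mu_N$ is the first $\nu_j$ satisfying
$$d(P^{\nu_j},\hat P_N)\le\inf_i d(P^{\nu_i},\hat P_N)+1/N.$$

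**Theorem 4.** *If $\mu$ is two-sided, then almost surely suitable positive rescalings of $\hat\mu_N$ converge weakly to $\mu$.*

The proof is in Appendix B. The theorem includes transient walks, for which only finitely many observations ever come from a given bounded region. It is a consistency statement and gives neither a rate nor an efficient algorithm.

## 5 Conclusion

For a walk that moves in both directions, the ordinal patterns lose only the unit of measurement. Their non-monotone limits at large lags come from strictly stable laws or from domination by a single step, and both domains of attraction are explicit.

We have not treated rates of estimation or multivariate walks. Order self-similarity for processes with dependent increments also remains outside our results.

## Appendix A. Auxiliary propositions

Let $Q_+$ and $Q_-$ be the quantile functions of $X$ given $X\ge0$ and given $X<0$. For a sign sequence $\sigma\in\{+,-\}^n$, the *$\sigma$-walk* of $\mu$ has steps $Q_{\sigma_t}(U_t)$, where $U_1,\dots,U_n$ are iid uniform on $(0,1)$. A pattern determines the signs of the steps, with zero counted as $+$. Hence the pattern law of the $\sigma$-walk is $P_n^\mu$ conditioned on the sign sequence $\sigma$.

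### A.1 Sets of low complexity

Fix a pattern $\prec$ on $\{0,\dots,n\}$. For each $t$, let $t^-$ be the $\prec$-largest element of $\{j<t:j\prec t\}$. For $\Gamma\subseteq\{0,\dots,n\}$, define
$$E(\Gamma)=\{t:\mathbf 1_\Gamma(t)\ne\mathbf 1_\Gamma(t^-)\},$$
where $\mathbf 1_\Gamma(t^-)=0$ if $t^-$ does not exist. We call $|E(\Gamma)|$ the *complexity* of $\Gamma$. Coding a set by the mistakes of a prediction rule is a device from online learning (Ben-David, Pál and Shalev-Shwartz, 2009; Rakhlin, Sridharan and Tewari, 2015).

**Proposition 1.** *Consider the $\sigma$-walk of any law. Let $T\subseteq\{1,\dots,n\}$ have $J$ elements, and let $v\in(0,1)$ and $\xi>0$. Outside an event of probability at most $2e^{-2\xi^2J}\sum_{j\le N}\binom{n+1}{j}$, every $\Gamma$ of complexity at most $N$ satisfies*
$$\Big|\sum_{t\in T:\ t-1\in\Gamma}\big(\mathbf 1\{U_t\le v\}-v\big)\Big|\le\xi J.\tag{1}$$

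*Proof.* Fix $E\subseteq\{0,\dots,n\}$. The recursion $\mathbf 1_\Gamma(t)=\mathbf 1_\Gamma(t^-)+\mathbf 1_E(t)\pmod2$ defines the unique $\Gamma$ with $E(\Gamma)=E$. For this random set, the event $\{t-1\in\Gamma\}$ depends only on $U_1,\dots,U_{t-1}$. The sum in (1) is therefore a sum of $J$ martingale differences with values in $[-v,1-v]$. Apply the Azuma–Hoeffding inequality and sum over all $E$ with $|E|\le N$. ∎

Fix $\delta>0$ and call the intervals $[j\delta,(j+1)\delta)$, $j\in\mathbb Z$, *cells*. A time belongs to a cell if the position at that time does. For each cell, take the maximal length of a strictly decreasing subsequence of the path within that cell. Let $D$ be the sum of these lengths over all cells.

**Lemma 1.** *Suppose that the times in each cell are split into a $\prec$-lower and a $\prec$-upper part, and that $\Gamma$ consists of one of the two parts from each cell. Then $\Gamma$ has complexity at most $2D$.*

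*Proof.* Note that $j<t$ and $t\prec j$ imply that the position at $t$ is strictly below that at $j$. Let $t\in E(\Gamma)$.

If $t^-$ does not exist or lies in another cell, then $t\prec j$ for all earlier $j$ in the cell of $t$. Otherwise $t^-$ is in the lower part and $t$ is in the upper part. By maximality of $t^-$, we then have $t\prec j$ for all earlier $j$ in the upper part.

Within each cell, the times of either kind thus form a strictly decreasing subsequence. ∎

### A.2 Confinement

**Proposition 2.** *Let $\mu$ be two-sided, $m\in\mathbb N$ and $\varepsilon,\delta>0$. For each $J$ there is a sign sequence $\sigma$ of length $n=O(J)$ with the following properties. It consists of $J$ blocks, each having at least $m$ plus signs followed by at least $m$ minus signs. Moreover, for some $N_J=o(J)$, the $\sigma$-walk of $\mu$ satisfies*
$$\mathbb P(D\le N_J)\ge\tfrac12e^{-\varepsilon J}.$$

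*Proof.* For $\varepsilon_\pm\in[0,1)$, put
$$a=\mathbb E[Q_+(U)\mid U<1-\varepsilon_+],\qquad b=\mathbb E[-Q_-(U)\mid U>\varepsilon_-].$$
We choose $\varepsilon_\pm$ and real numbers $\theta_\pm\ge m$ so that
$$0<a,b<\infty,\qquad\theta_+a=\theta_-b,\qquad(1-\varepsilon_+)^{\theta_+}(1-\varepsilon_-)^{\theta_-}\ge e^{-\varepsilon}.$$
This is possible in every case.

- If $Q_+$ and $Q_-$ are integrable, take $\varepsilon_\pm=0$.
- If only $Q_-$ is integrable, take $\varepsilon_-=0$ and $\theta_+=m$. For small $\varepsilon_+>0$ we have $a\ge b$, and we put $\theta_-=ma/b$. The opposite case is symmetric.
- If neither is integrable, then $a$ and $b$ are continuous in $\varepsilon_\pm$ and tend to infinity as $\varepsilon_\pm\downarrow0$. Take small $\varepsilon_\pm$ with $a=b$, and $\theta_\pm=m$.

Let block $j$ contain $\lfloor j\theta_\pm\rfloor-\lfloor(j-1)\theta_\pm\rfloor$ signs $\pm$. Consider the event that $U_t<1-\varepsilon_+$ at all plus signs and $U_t>\varepsilon_-$ at all minus signs. It has probability at least $e^{-\varepsilon J}$. We condition on it and show that $\mathbb ED=o(n)$. Markov's inequality then gives the result with $N_J=2\,\mathbb ED$.

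The steps are now independent and have two integrable laws. The partial sums of their means are bounded, because $\theta_+a=\theta_-b$. For iid centered integrable variables, the expected maximum modulus of the first $w$ partial sums is $o(w)$, by the strong law and uniform integrability. Hence the expected number of cells visited during any $w$ consecutive times is at most some $\rho(w)=o(w)$.

Split $\{0,\dots,n\}$ into windows of length $w$, and let $\delta'>0$. In each cell, fix a longest strictly decreasing subsequence. Each of its terms is of one of three kinds:

1. It is the first term of that subsequence in its window.
2. It lies at least $\delta'$ below the preceding term. There are at most $\delta/\delta'$ such terms per cell.
3. Its distance from one of the previous $w$ positions lies in $(0,\delta')$.

Sums of at most $w$ consecutive steps have only finitely many possible laws. So a given time is of the third kind with probability at most some $\pi(w,\delta')$, where $\pi(w,\delta')\to0$ as $\delta'\to0$. Therefore
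$$\mathbb ED\le(n/w+1)\rho(w)+(\delta/\delta')\rho(n+1)+n\,\pi(w,\delta').$$
Divide by $n$ and let $n\to\infty$, then $\delta'\to0$, then $w\to\infty$. ∎

### A.3 Transfer of inequalities between quantiles

**Proposition 3.** *Let $\mu$ be two-sided and $P^{\nu_k}\to P^\mu$. Let $Q_\pm^k$ be the conditional quantile functions of $\nu_k$. Let $r_\pm$ be positive integers, and let $\eta>0$ and $u_\pm\in(\eta,1-\eta)$.*

*(a) If $r_+Q_+(u_++\eta)+r_-Q_-(u_-+\eta)<0$, then $r_+Q_+^k(u_+)+r_-Q_-^k(u_-)\le0$ for all large $k$.*

*(b) If $r_+Q_+(u_+-\eta)+r_-Q_-(u_--\eta)>0$, then $r_+Q_+^k(u_+)+r_-Q_-^k(u_-)\ge0$ for all large $k$.*

*Proof.* The functions $Q^k_\pm$ are defined for large $k$, since the sign probabilities converge. We first prove (a).

Put $m=r_++r_-$. Let $(Q_i,Q_i^k,u_i)$ stand for $(Q_+,Q_+^k,u_+)$ if $i\le r_+$, and for $(Q_-,Q_-^k,u_-)$ if $r_+<i\le m$. Choose $\delta,\xi>0$ with
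$$\sum_{i=1}^mQ_i(u_i+\eta)+m\delta<0,\qquad2\xi\sum_{i=1}^m\eta^{-i}<1.\tag{2}$$
Apply Proposition 2 with $\varepsilon=\xi^2$. Each block contains a string of $r_+$ plus signs followed by $r_-$ minus signs. Let $T_i$ be the set of the $i$-th indices of these $J$ strings, so that $T_{i+1}=T_i+1$.

*Step 1: two typical paths with the same pattern.* Call a realization of a $\sigma$-walk *typical* if (1) holds for every $T=T_i$, every $v\in\{u_i-\eta,u_i,u_i+\eta\}$ and every $\Gamma$ of complexity at most $2N_J$. By Proposition 1, atypical realizations have probability at most $e^{-2\xi^2J+o(J)}$, uniformly in the step law. Fix $J$ so large that this bound is below $\frac18e^{-\xi^2J}$.

Let $\mathcal P$ be the set of patterns of the typical realizations for $\mu$ that satisfy $D\le N_J$. The $\sigma$-walk of $\mu$ has its pattern in $\mathcal P$ with probability at least $\frac38e^{-\xi^2J}$. For all large $k$, the corresponding probability for $\nu_k$ is at least $\frac14e^{-\xi^2J}$. So some typical realization for $\nu_k$ has its pattern in $\mathcal P$.

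We obtain two deterministic typical paths with the same pattern $\prec$: a path $x$ with steps $Q_{\sigma_t}(U_t)$ and $D\le N_J$, and a path $x'$ with steps $Q^k_{\sigma_t}(U'_t)$. Cells will always refer to $x$.

*Step 2: a chain of comparable steps.* Call $t\in T_i$ *good* if $U_t\le u_i+\eta$ and $U_t'>u_i$. Define sets backwards from $i=m$ to $i=1$:

- $W_i$ is the set of good $t\in T_i$ with $t\notin\Gamma_{i+1}$, where $\Gamma_{m+1}=\emptyset$.
- $\Gamma_i$ is the set of times $j$ for which there is no $w\in W_i$ such that $w-1$ is in the cell of $j$ and $j\preceq w-1$.
- $\Delta_i=\{t\in T_i:t-1\in\Gamma_i\}$, and $\Delta_{m+1}=\emptyset$.

In each cell, $\Gamma_i$ is an upper part. By Lemma 1, its complexity is at most $2N_J$.

The sets $\Delta_i$ and $W_i$ are disjoint. Hence every good $t\in\Delta_i$ satisfies $t+1\in\Delta_{i+1}$, and $\Delta_i$ contains at most $|\Delta_{i+1}|$ good indices. Sum the inequality
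$$\mathbf 1\{U_t\le u_i+\eta\}\le\mathbf 1\{U'_t\le u_i\}+\mathbf 1\{t\text{ is good}\}$$
over $t\in\Delta_i$, and use (1) for both paths. This gives
$$\eta|\Delta_i|\le2\xi J+|\Delta_{i+1}|.$$
By (2), $|\Delta_1|<J=|T_1|$, so $W_1$ is not empty. Pick $w_1\in W_1$. The definitions then supply $w_i\in W_i$ for $i=2,\dots,m$ such that $w_i\preceq w_{i+1}-1$, with these two times in the same cell, for every $i<m$.

*Step 3: summation along the chain.* For either path $y\in\{x,x'\}$,
$$y_{w_m}-y_{w_1-1}=\sum_{i=1}^m(y_{w_i}-y_{w_i-1})+\sum_{i=1}^{m-1}(y_{w_{i+1}-1}-y_{w_i}).$$
For $y=x$, the right side is at most $\sum_iQ_i(u_i+\eta)+m\delta<0$. Hence $w_m\prec w_1-1$, and the left side is non-positive for $y=x'$. For $y=x'$, the second sum is non-negative and the first is at least $\sum_iQ_i^k(u_i)$. This proves (a).

For (b), choose $\delta$ with $\sum_iQ_i(u_i-\eta)>m\delta$. Call $t\in T_i$ good if $U_t>u_i-\eta$ and $U'_t\le u_i$, and replace $j\preceq w-1$ by $w-1\preceq j$. The sets $\Gamma_i$ are now lower parts, so Lemma 1 still applies. The inequality
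$$\mathbf 1\{U'_t\le u_i\}\le\mathbf 1\{U_t\le u_i-\eta\}+\mathbf 1\{t\text{ is good}\}$$
gives the same recursion for $|\Delta_i|$. All inequalities in Step 3 are then reversed. ∎

### A.4 Alternating comparisons

Let $A,B\ge0$ be random variables. Take the set of points $(\mathbb P(A\le y),\mathbb P(B\le y))$, $y\in\mathbb R$, fill its jumps with line segments, and add the endpoint $(1,1)$. We call the result the *comparison curve* of $(A,B)$. Parametrized by the sum of its coordinates, it is a map $\gamma=(\gamma^1,\gamma^2):[0,2]\to[0,1]^2$ with non-decreasing 1-Lipschitz coordinates.

An *alternating probability* is a number $\mathbb P(Z_1<\dots<Z_n)$, where the $Z_j$ are independent and their laws alternate between those of $A$ and $B$, starting with either.

**Proposition 4.** *Suppose that the largest atoms of $A_k$ and $B_k$ tend to zero, and that every alternating probability of $(A_k,B_k)$ converges. Then the comparison curves converge uniformly to a curve $\gamma$. Moreover, for independent copies $A_{k,j}$ of $A_k$, independent of $B_k$,*
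$$\mathbb P\Big(\max_{j\le m}A_{k,j}<B_k\Big)\to\int(\gamma^1)^m\,d\gamma^2\qquad(m\ge1).\tag{3}$$

*Proof.* Let $\gamma_k$ be the comparison curve of $(A_k,B_k)$. There is one non-decreasing function on $(0,2)$ that maps the measures $d\gamma_k^1$ and $d\gamma_k^2$ to the laws of $A_k$ and $B_k$. Ties have vanishing probability. So each alternating probability differs by $o(1)$ from an integral
$$\int_{0<x_1<\dots<x_n<2}d\gamma_k^{i_1}(x_1)\cdots d\gamma_k^{i_n}(x_n),\tag{4}$$
where $i_1,\dots,i_n$ alternate between $1$ and $2$.

The curves are relatively compact by the Arzelà–Ascoli theorem. The integrals (4) are continuous under uniform convergence, since the product measures converge weakly to an absolutely continuous limit. Thus all subsequential limits $\gamma$ have the same integrals (4).

For such a limit, put $H=\operatorname{diag}(\dot\gamma^1,\dot\gamma^2)$, which has trace one. The coefficient matrix in (F3) is then
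$$\begin{pmatrix}0&-\dot\gamma^2\\ \dot\gamma^1&0\end{pmatrix}.$$
In the Picard series for $M(2,z)$, each entry of the coefficient of $z^n$, $n\ge1$, is either zero or, up to a fixed sign, one of the integrals (4). So $M(2,\cdot)$ is the same for all subsequential limits. By (F3), these limits coincide.

Formula (3) follows from the same representation and weak convergence. ∎

### A.5 Separation of scales

In this subsection we assume that
$$\mathbb P(S_k\ge0)\to p\in(0,1).\tag{5}$$
In particular, $\mu$ is non-degenerate. Put $S_k^s=\sum_{j\le k}X_j\mathbf 1\{|X_j|\le s\}$. Note that $h$ is non-increasing, $\bar F\le h$, and $h(s)\to0$ as $s\to\infty$.

**Lemma 2.** *There is a constant $K$ such that, for all large $s$ and all $k\ge1$,*
$$\sup_x\mathbb P(|S_k-x|\le s)\le\frac K{\sqrt{kh(s)}},\qquad\mathbb E(S_k^s)^2\le s^2\big(kh(s)+K^2k^2h(s)^2\big).\tag{6}$$

*Proof.* Let $x_0$ be a median of $X$. The symmetrization inequality gives
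$$\mathbb E\min(X^2,s^2)\le4\,\mathbb E\min((X_1-X_2)^2,s^2)+2x_0^2.$$
The expectation on the right is bounded away from zero for $s\ge1$. The first bound now follows from (F1).

For the second, let $d=\mathbb E[X;|X|\le s]$, $\tau=\frac12\min(p,1-p)$ and $j=\lfloor\tau/h(s)\rfloor$. Truncation and Chebyshev's inequality give
$$\mathbb P(|S_j-jd|>s)\le jh(s)\le\tau.$$
Since $j\to\infty$ as $s\to\infty$, (5) forces $|jd|\le s$ for large $s$. Hence $|d|\le2sh(s)/\tau$, which gives the second bound. ∎

By (6), the largest atom of $S_k$ tends to zero and $|S_k|\to\infty$ in probability. Covering the line by intervals of length $2s$ also gives
$$\mathbb Ee^{-|S_k|/s}\le2K/\sqrt{kh(s)}.\tag{7}$$
For $u\in(0,1)$, let $k(u,s)$ be the first $k$ with $\mathbb Ee^{-|S_k|/s}\le u$. One step changes this expectation by at most $\mathbb E\min(|X|/s,1)$. Therefore, as $s\to\infty$,
$$k(u,s)\to\infty,\qquad\mathbb Ee^{-|S_{k(u,s)}|/s}\to u.\tag{8}$$

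**Definition 4.** A number $u\in(0,1)$ is a *gap* if there are $k_i\to\infty$ and $s_i>0$ such that $|S_{k_i}|/s_i$ converges weakly on $[0,\infty]$ to $u\delta_0+(1-u)\delta_\infty$.

To find gaps, we use $\omega(k,s)=\mathbb Ef(|S_k|/s)$, where $f(x)=e^{-x}-e^{-2x}$. We have
$$\int_0^\infty\omega(k,s)\,\frac{ds}s\le\log2.\tag{9}$$
If $\omega(k_i,s_i)\to0$, then every weak limit of $|S_{k_i}|/s_i$ is carried by $\{0,\infty\}$.

**Proposition 5.** *Assume (5), and suppose that a gap exists.*

*(a) The tail $\bar F$ is positive, and every $u\in(0,1)$ is a gap.*

*(b) If $\bar F$ is not slowly varying, then for every $u\in(0,1)$ there are $k_i\to\infty$ and $s_i>0$ such that $S_{k_i}/s_i\Rightarrow Z$ on $[-\infty,\infty]$, with*
$$\mathbb P(Z=0)<u<\mathbb P(|Z|<\infty).$$

*Proof.* (a) Let $u_0$ be a gap, with times $k_i$ and scales $r_i$. Then $r_i\to\infty$, and $k_ih(r_i)$ is bounded by (6). Choose $\Lambda_i\to\infty$ so slowly that $\mathbb P(|S_{k_i}|>\Lambda_i^3r_i)\to1-u_0$. Truncating at $\Lambda_i^2r_i$ and using (6), we get
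$$1-u_0\le k_i\bar F(\Lambda_i^2r_i)+o(1).$$
So $\bar F$ is positive, and $k_ih(s)$ is bounded away from zero for $s\in I_i=[\Lambda_ir_i,\Lambda_i^2r_i]$.

Fix $u$. By (7), there is a constant $C$ such that $k(u,s)\le Ck_i$ for all $s\in I_i$ and large $i$. Choose a set $\mathcal K_i$ of $o(\log\Lambda_i)$ times such that every $k\le Ck_i$ is within $o(k_i)$ of $\mathcal K_i$. By (9), there are $s_i\in I_i$ with
$$\sum_{k\in\mathcal K_i}\omega(k,s_i)\to0.$$
If $j_i=o(k_i)$, then (6) gives $\mathbb P(|S_{j_i}|>r_i)\to0$. Also $r_i/s_i\to0$, and $f$ is bounded and Lipschitz. It follows that $\omega(k(u,s_i),s_i)\to0$. Together with (8), this shows that $u$ is a gap.

(b) There are $c>0$ and $s_i\to\infty$ with $\mathbb P(s_i<|X|\le2s_i)\ge c\bar F(s_i)$. Put $k_i=k(u,s_i)$, and pass to a subsequence along which $S_{k_i}/s_i\Rightarrow Z$. By (8), $\mathbb Ee^{-|Z|}=u$. It therefore suffices to prove that $\mathbb P(0<|Z|<\infty)>0$.

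Suppose not. Then $\mathbb P(|S_{k_i}|\le\varepsilon s_i)\to u$ for every $\varepsilon>0$. By (6), there is a constant $L$, independent of $\varepsilon$, such that for large $i$
$$k_i\bar F(\varepsilon s_i)\le L,\qquad\mathbb E(S_{k_i}^{\varepsilon s_i})^2\le L\varepsilon^2s_i^2.$$
Taking $\varepsilon=1$ and using $\mathbb P(|Z|=\infty)=1-u$, we obtain $\liminf k_i\bar F(s_i)\ge1-u$.

Now let $\varepsilon<1$. Consider the event that exactly one of the first $k_i$ steps exceeds $\varepsilon s_i$ in modulus, and that its modulus lies in $(s_i,2s_i]$. Its probability is
$$k_i\,\mathbb P(s_i<|X|\le2s_i)\,(1-\bar F(\varepsilon s_i))^{k_i-1}\ge c(1-u)e^{-L}-o(1).$$
Since $\mathbb P(|S_{k_i}^{\varepsilon s_i}|>s_i/2)\le4L\varepsilon^2$, we get
$$\mathbb P(1/2\le|Z|\le5/2)\ge c(1-u)e^{-L}-4L\varepsilon^2.$$
This is positive for small $\varepsilon$, a contradiction. ∎

**Lemma 3.** *Let $\bar F$ be slowly varying and $p\in(0,1)$. The following are equivalent: condition (5); $\mathbb P(X>x)/\bar F(x)\to p$; and $P^{\mu^{*k}}\to\mathrm{Sep}^p$.*

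*Proof.* Couple each step with a uniform variable $V$ such that $|X|>x$ if and only if $V<\bar F(x)$. Put $\phi(v)=\mathbb P(X\ge0\mid V=v)$, extended by zero for $v\ge1$. Then $\mathbb P(X>x)=\int_0^{\bar F(x)}\phi$ for $x>0$. Since $\bar F(2x)/\bar F(x)\to1$, the second condition is equivalent to $y^{-1}\int_0^y\phi\to p$ as $y\downarrow0$. This in turn is equivalent to
$$\phi(\cdot/k)\to p\quad\text{weak-}*\text{ in }L^\infty(0,\infty).\tag{10}$$

By (F2), with probability tending to one, $S_k$ has the sign of the step with the smallest $V$. The joint law of $k\min_{j\le k}V_j$ and the event that this sign is $+$ has density $(1-x/k)^{k-1}\phi(x/k)$ on $(0,k)$.

Under (10), the minimum and the sign therefore converge to an exponential variable and an independent sign with parameter $p$. Disjoint blocks of $k$ steps are independent. Applying (F2) to each union of consecutive blocks gives $P^{\mu^{*k}}\to\mathrm{Sep}^p$, which implies (5).

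Conversely, assume (5) and apply it to $S_{nk}$. Every weak-$*$ limit point $\bar\phi$ of $\phi(\cdot/k)$ satisfies
$$\int_0^\infty ne^{-nx}\bar\phi(x)\,dx=p\qquad(n\ge1).$$
Uniqueness in the moment problem on $[0,1]$ gives $\bar\phi=p$, which is (10). ∎

## Appendix B. Proofs

### Proof of Theorem 2

Let $u$ and $v$ be continuity points of $Q_+$ and $Q_-$, respectively. Note that $Q_+^k\ge0$ and $Q_-^k<0$.

If a positive rational $r_-/r_+$ exceeds $Q_+(u)/|Q_-(v)|$, then Proposition 3(a) applies for small $\eta$. It gives $Q_+^k(u)/|Q_-^k(v)|\le r_-/r_+$ for large $k$. Part (b) treats the positive rationals below this ratio. Hence
$$\frac{Q_+^k(u)}{|Q_-^k(v)|}\to\frac{Q_+(u)}{|Q_-(v)|}.\tag{11}$$

Fix a continuity point $v_0$ of $Q_-$ and put $c_k=Q_-^k(v_0)/Q_-(v_0)$. By (11), $Q_+^k/c_k\to Q_+$ at all continuity points. Since $\mu$ is two-sided, there is a continuity point $u_0$ with $Q_+(u_0)>0$. Using (11) with $u=u_0$, we get $Q_-^k/c_k\to Q_-$ at all continuity points.

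Finally, $\nu_k[0,\infty)\to\mu[0,\infty)$, because $P_1^{\nu_k}\to P_1^\mu$. Thus $Y_k/c_k\Rightarrow X$. ∎

### Proof of Theorem 1

Positive rescaling preserves patterns. Conversely, apply the preceding proof with $\nu_k=\nu$. The constants $c_k$ defined there do not depend on $k$. ∎

### Proof of Theorem 3

Case 1 clearly gives the stated limit. In case 2, $\lambda$ has a density, so the limiting walk has no ties and the continuous mapping theorem applies. Case 3 is covered by Lemma 3.

Conversely, suppose that the pattern laws converge. Then $p=\lim\mathbb P(S_k\ge0)$ exists. If $p\in\{0,1\}$, we are in case 1. So assume (5).

**Suppose first that there is no gap.** Let $q_k$ be the quantile function of $|S_k|$, and let $0<u<u'<1$. If $q_k(u')/q_k(u)\to\infty$ along a subsequence, then (9) gives $s_k\in[q_k(u),q_k(u')]$ with $\omega(k,s_k)\to0$. A further subsequence then yields a gap in $[u,u']$. So these ratios are bounded for large $k$, and $S_k/q_k(1/2)$ is tight.

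Let $\lambda$ be a subsequential limit. Then $\lambda\ne\delta_0$, and $S_{nk}/q_k(1/2)\Rightarrow\lambda^{*n}$ along the same subsequence. If $\lambda^{*n}$ had an atom at zero, its mass would lie in $(0,1)$. This mass would be a gap, with scales $\varepsilon_kq_k(1/2)$ for $\varepsilon_k\to0$ slowly enough.

Thus the walk with step law $\lambda$ has no ties. Consequently $\lambda(0,\infty)=p$, the law $\lambda$ is two-sided, and the limit of the pattern laws is $P^\lambda$. Theorem 2 now gives $S_k/c_k\Rightarrow\lambda$ along the full sequence. By convergence of types, $\lambda$ is strictly stable. This is case 2.

**Suppose now that a gap exists.** By Proposition 5(a), every $u\in(0,1)$ is a gap. We show that $\bar F$ is slowly varying. Lemma 3 then gives case 3.

Let $A_k$ have the law of $S_k$ given $S_k\ge0$, and let $B_k$ have the law of $-S_k$ given $S_k<0$. Their largest atoms tend to zero. All copies of these variables below are independent.

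*Step 1: the comparison curves converge.* Consider the walk at lag $k$, conditioned on a sign sequence in which runs of $m$ plus signs alternate with single minus signs. Up to ties, the sizes of two adjacent runs are compared by the order of the first run's starting point and the second run's endpoint. Hence the alternating probabilities of $(A_{k,1}+\dots+A_{k,m},B_k)$ are conditional pattern probabilities up to $o(1)$, and they converge.

By Proposition 4, the comparison curves converge to an arc $\mathcal C_m$ from $(0,0)$ to $(1,1)$. Parametrize $\mathcal C_1$ as $(\alpha(u),\beta(u))$, $u\in[0,1]$, where
$$p\,\alpha(u)+(1-p)\,\beta(u)=u.\tag{12}$$
The functions $\alpha$ and $\beta$ are continuous and non-decreasing. If $k_i\to\infty$ and $\mathbb P(|S_{k_i}|\le y_i)\to u$, then
$$\big(\mathbb P(A_{k_i}\le y_i),\ \mathbb P(B_{k_i}\le y_i)\big)\to(\alpha(u),\beta(u)).\tag{13}$$

*Step 2: sums behave like maxima.* Take sequences $k_i,s_i$ that realize a gap $u$. In the limit, $A_{k_i}/s_i$ takes only the values $0$ and $\infty$. By (13),
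$$\mathbb P(A_{k_i,1}+\dots+A_{k_i,m}\le s_i)\to\alpha(u)^m.$$
So $(\alpha(u)^m,\beta(u))\in\mathcal C_m$ for every $u$. These points form a connected set containing both endpoints of the arc, so they exhaust $\mathcal C_m$.

Apply (3) to $\mathcal C_1$ with exponent $m$, and to $\mathcal C_m$ with exponent $1$. Both limits equal $\int\alpha^m\,d\beta$. Subtracting, we obtain
$$\mathbb P\Big(\max_{j\le m}A_{k,j}<B_k\le\sum_{j\le m}A_{k,j}\Big)\to0\qquad\text{for every }m.\tag{14}$$
The same argument proves (14) with $A$ and $B$ interchanged.

*Step 3: no scale carries both signs.* Let $k_i\to\infty$ and $S_{k_i}/s_i\Rightarrow Z$ on $[-\infty,\infty]$. We claim that $Z$ cannot charge both $(0,\infty)$ and $(-\infty,0)$.

Otherwise, for some $c,C>0$ and all large $i$, both $A_{k_i}$ and $B_{k_i}$ lie in $I_i=[s_i/C,Cs_i]$ with probability at least $c$. Ties are negligible. After passing to a subsequence and possibly interchanging $A$ and $B$, we have
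$$\mathbb P(A_{k_i},B_{k_i}\in I_i,\ A_{k_i}<B_{k_i})\ge c^2/3.$$
Condition on $B_{k_i}$ and use Jensen's inequality. With probability at least $(c^2/3)^m$, the variable $B_{k_i}$ and all $m$ copies $A_{k_i,j}$ lie in $I_i$, and every copy is below $B_{k_i}$. For $m>C^2$, the sum of the copies then exceeds $B_{k_i}$. This contradicts (14).

*Step 4: slow variation.* Suppose that $\bar F$ is not slowly varying. Fix $u\in(0,1)$ and take $Z$ from Proposition 5(b). There are continuity points $0<y<y'<\infty$ of the law of $|Z|$ with
$$\mathbb P(|Z|\le y)<u<\mathbb P(|Z|\le y').$$
By Step 3, $Z$ gives no mass to one of $[y,y']$ and $[-y',-y]$. Apply (13) at $ys_i$ and at $y's_i$. By monotonicity, one of $\alpha$ and $\beta$ is constant in a neighborhood of $u$.

Thus $(0,1)$ is covered by two open sets, on which $\alpha$ and $\beta$, respectively, are locally constant. These sets are disjoint by (12). By connectedness, one of the two functions is constant on $(0,1)$. This is impossible, since both are continuous and run from $0$ to $1$. ∎

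### Proofs of Corollaries 1 and 2

Order self-similarity means that $P^{\mu^{*k}}=P^\mu$ for all $k$. By Theorem 1, this holds exactly when every $\mu^{*k}$ is a positive rescaling of $\mu$. This proves Corollary 1.

The first assertion of Corollary 2 is Theorem 1 applied to the normal law. By Theorem 2 and the continuous mapping theorem, convergence to the Brownian pattern law is equivalent to $S_k/c_k\Rightarrow N(0,1)$ for some $c_k>0$. The stated condition is the classical criterion for this convergence (Feller, 1971, Section XVII.5). ∎

### Proof of Theorem 4

The function $g$ preserves patterns. The pattern of $n+1$ consecutive positions is a function of $n$ consecutive steps, so the ergodic theorem gives $d(\hat P_N,P^\mu)\to0$ almost surely. By Definition 3 and density,
$$d(P^{\hat\mu_N},P^\mu)\le2\,d(\hat P_N,P^\mu)+1/N\to0.$$
Now apply Theorem 2. ∎
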